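# Electromagnetic corrections to semileptonic $B_c$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the order $\alpha$ corrections to the $B_c\to J/\psi\,\ell\nu$ and $B_c\to\eta_c\,\ell\nu$ widths, at leading order in the quark velocity and for any lepton mass. The lepton resolves the quarks of the neutral charmonium, and we obtain the resulting Coulomb correction in closed form from the transition form factor. It raises $R(J/\psi)$ by about 1%, which is as large as the error of the lattice prediction.

---

The LHCb Collaboration has reported a new measurement [1] of the ratio $R(J/\psi)=\Gamma(B_c\to J/\psi\,\tau\nu)/\Gamma(B_c\to J/\psi\,\mu\nu)$. This ratio tests lepton universality in a decay where all the valence quarks are heavy, so its theoretical value can be made unusually precise.

Abd El-Hady, Muñoz and Vary [2] predicted the exclusive $B_c$ widths in a Bethe-Salpeter model. Lattice QCD has since determined the $J/\psi\,\mu\nu$ width to 7% [3] and has given $R(J/\psi)=0.2597(27)$ [4]. Two-loop form factors at large recoil and new results for the $\eta_c$ channel are also available [5]. These works address the strong interaction. In Ref. [3] electromagnetism enters through a constant $\eta_{EW}=1.0062(16)$, which cancels in $R(J/\psi)$, and there is no Coulomb factor because the $J/\psi$ is neutral.

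Photon corrections have been studied mainly for $B$ mesons. If the mesons are point-like, a Coulomb term occurs only for a charged daughter [6]. In the decay of a free $b$ quark it is always present, and equals $2\pi\alpha/3$ for a light lepton [7]. A factorization formula with QED-dependent form factors exists at large recoil [8]. In $B_c$ decay the lepton wavelength is comparable to the meson radius, so neither the point-like nor the free quark result applies.

In this paper we obtain the complete order $\alpha$ correction to $B_c\to X\ell\nu$, with $X=\eta_c$ or $J/\psi$, at leading order in the quark velocity. To our knowledge it has not been calculated before. The result is Eq. (18). It is exact in the lepton mass and in the product of lepton momentum and meson radius, and it needs no hadronic function besides the form factor. We sum over radiated photons, but count cascades such as $\chi_c\to J/\psi\gamma$ as separate channels.

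Several of our tools come from $\beta$ decay. The separation of a static background field follows Ref. [9]. Photon exchange with nuclear spectators is treated in Ref. [10] by expanding in the lepton momentum times the distance, an expansion that is not available here. Our Coulomb integrals are of the kind introduced in Ref. [11].

We take the decaying meson to be $B_c^-=b\bar c$. The effective Hamiltonian is

$$
H_W=\frac{G_F}{\sqrt2}V_{cb}\,(\bar c\,\Gamma^\rho b)(\bar\ell\,\Gamma_\rho\nu),\qquad \Gamma^\rho=\gamma^\rho(1-\gamma_5). \tag{1}
$$

With $G_F$ taken from muon decay, the electroweak corrections of order $\alpha$ are reproduced by the photonic corrections to Eq. (1), provided the photon propagator is multiplied by $M_Z^2/(M_Z^2-k^2)$ [12].

Let $M$ and $M'$ be the meson masses and $\Delta=M-M'$. Let $m$ be the scale of the heavy quark masses and $v$ the quark velocity. The meson radii are of order $1/(mv)$ and the level spacings are of order $mv^2$. We count $\Delta$ as order $mv$, as in the small velocity limit of Ref. [13], so that $m_b=m_c=m$ at leading order. This counting reflects the physical kinematics: for the $J/\psi$ the largest recoil is $w-1=\Delta^2/(2MM')=0.26$, which is about $v^2$.

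At leading order both channels are described by one form factor [14],

$$
F(\kappa)=\int d^3r\,\rho(r)\,e^{-i\boldsymbol\kappa\cdot\mathbf r},\qquad \rho=\psi_X^*\psi_{B_c},\qquad \boldsymbol\kappa=\lambda\mathbf P . \tag{2}
$$

Here $-\mathbf P$ is the recoil momentum and $\lambda$ is the mass fraction of the spectator. The neutrino has energy $E_\nu$ and direction $\mathbf n$. We write $E=\Delta-E_\nu$, $p=\sqrt{E^2-m_\ell^2}$, $\boldsymbol\beta=\mathbf p/E$ and $x=\hat{\mathbf p}\cdot\mathbf n$. Without photons, $\mathbf P=\mathbf p+E_\nu\mathbf n$ and the width is

$$
\Gamma_0=\int d\Phi\,\big[W_0(p)+a\beta W_1(p)\big],\qquad 
d\Phi=n_X\frac{G_F^2|V_{cb}|^2}{2\pi^3}\,pE\,E_\nu^2\,dE, \tag{3}
$$

$$
W_j(Q)=\frac12\int_{-1}^1dx\,x^j\,F^2\!\Big(\lambda\sqrt{Q^2+E_\nu^2+2QE_\nu x}\,\Big). \tag{4}
$$

The $\eta_c$ is reached through $\Gamma^0$ and has $(n_X,a)=(1,1)$. The $J/\psi$ is reached through $\Gamma^i$ and has $(n_X,a)=(3,-1/3)$.

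To include photons we separate the momentum regions in the usual way [15].

Hard photons, with $k\sim m$, act within a distance $1/m$ of the weak vertex. Their exchange with the spectator is suppressed by $|\psi(0)|^2/m^3\sim v^3$, and so is the annihilation of the $B_c$. They therefore correct the vertex as they would for a free quark.

Soft photons, with $k\sim mv$, act for a time $1/(mv)$. In this time a quark moves by a fraction $v$ of the radius, and an intermediate hadronic state acquires a phase of order $v$. We can thus sum over intermediate states by closure, with the active quark fixed at $\mathbf x_1$ and the spectator fixed at $\mathbf x_2$. The couplings to quark currents and magnetic moments are smaller than those to the charges by a factor $v$.

Potential photons, with $k^0\sim mv^2$ and $|\mathbf k|\sim mv$, produce the electrostatic potential between the quarks. We include it in $M$, $M'$ and $\rho$. When such a photon is attached to the lepton, $k^0$ can be dropped in the lepton propagator and the quarks are again static. Finally, photons with $|\mathbf k|\sim mv^2$ see only the total charge, since the dipole coupling is smaller by $kr\sim v$. Static sources reproduce this limit too.

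Apart from the hard correction, the lepton therefore interacts with the classical charge density

$$
j^0(t,\mathbf x)=Z\big[\delta^3(\mathbf x-\mathbf x_1)-\delta^3(\mathbf x-\mathbf x_2)\big]-\theta(-t)\,\delta^3(\mathbf x-\mathbf x_1),\qquad Z=\tfrac23 . \tag{5}
$$

The amplitude is then integrated over $\mathbf r=\mathbf x_1-\mathbf x_2$ with the weight in Eq. (2). The neglected terms are of order $\alpha v$, up to logarithms, and of order $\alpha\,\alpha_s(m)$. The first term of Eq. (5) is a permanent dipole. The second describes a charged point particle that decays to a neutral one. At order $\alpha$ their effects add.

We begin with the dipole, which does not radiate. It gives the lepton the potential energy $Z\alpha(|\mathbf x-\mathbf x_2|^{-1}-|\mathbf x-\mathbf x_1|^{-1})$. The lepton is created at $\mathbf x_1$ with momentum $\mathbf p+\mathbf k$ and gives up $\mathbf k$ to this potential. Relative to the plane wave, the two charges contribute the factor $e^{-i\mathbf k\cdot\mathbf r}-1$. After integration over $\mathbf r$ the tree amplitude $F(\kappa)\,\bar u\Gamma_\rho v_\nu$ is corrected by

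$$
-Z\alpha\int\!\frac{d^3k}{(2\pi)^3}\,\frac{4\pi}{\mathbf k^2}\,
\frac{F(|\boldsymbol\kappa+\mathbf k|)-F(\kappa)}{\mathbf k^2+2\mathbf p\cdot\mathbf k-i0}\;
\bar u\,(2E-\gamma^0\boldsymbol\gamma\cdot\mathbf k)\,\Gamma_\rho v_\nu . \tag{6}
$$

We combine the denominators into $[(\mathbf k+\xi\mathbf p)^2-\xi^2p^2-i0]^{-2}$, with $0<\xi<1$. Since the Fourier transform of $4\pi/(\mathbf k^2+\mu^2)^2$ is $e^{-\mu r}/(2\mu)$, we find

$$
f(\mathbf r)\equiv\int\!\frac{d^3k}{(2\pi)^3}\frac{4\pi\,(e^{-i\mathbf k\cdot\mathbf r}-1)}{\mathbf k^2(\mathbf k^2+2\mathbf p\cdot\mathbf k-i0)}
=\frac{i}{2p}\int_0^1\frac{d\xi}{\xi}\Big[e^{i\xi(pr+\mathbf p\cdot\mathbf r)}-1\Big]. \tag{7}
$$

The same integral with a factor $\mathbf k$ in the numerator equals $i\nabla f+\frac i2\hat{\mathbf p}$. The corrected amplitude is therefore $F\,\bar u[1-Z\alpha(2EI_0-\gamma^0\boldsymbol\gamma\cdot\mathbf I)]\Gamma_\rho v_\nu$, where

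$$
I_0=\frac1{F}\int d^3r\,\rho\,e^{-i\boldsymbol\kappa\cdot\mathbf r}f,\qquad
\mathbf I=\frac{1}{F}\int d^3r\,\rho\,e^{-i\boldsymbol\kappa\cdot\mathbf r}\,i\nabla f+\frac i2\hat{\mathbf p}. \tag{8}
$$

In the spin sum, the term containing $\mathbf I$ replaces the lepton four-momentum by $(\mathbf p\cdot\mathbf I,\,E\,\mathbf I)$. It also produces a triple product, which vanishes because $\mathbf I$ lies in the plane of $\mathbf p$ and $\mathbf n$. The angular factor $1+a\beta x$ thus becomes $1+a\beta x+2Z\alpha\,G$, with

$$
G=-\mathrm{Re}\big[2E(1+a\beta x)I_0+(\boldsymbol\beta+a\mathbf n)\cdot\mathbf I\big]. \tag{9}
$$

Equations (7)–(9) hold for any $\rho$. Note that $\mathrm{Re}f=-\mathrm{Si}(pr+\mathbf p\cdot\mathbf r)/(2p)$, where Si is the sine integral. At $\kappa=0$ the relative correction therefore vanishes for a point-like meson and tends to $\pi Z\alpha/\beta$ for a large one. These are the two limits found in Refs. [6] and [7].

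The integrals are elementary for $\rho\propto e^{-\Lambda r}$, and hence by linearity for any sum of exponentials. Define

$$
D=\Lambda^2+\kappa^2,\qquad N=D-2\mathbf p\cdot\boldsymbol\kappa-2ip\Lambda .
$$

Then

$$
J\equiv\int d^3r\,\frac{e^{-\Lambda r-i\boldsymbol\kappa\cdot\mathbf r}}{4\pi r}\,(-2ipf)
=\int_0^1\frac{d\xi}{\xi}\Big[\frac1{D+\xi(N-D)}-\frac1D\Big]=-\frac1D\ln\frac ND .
$$

For $\rho=e^{-\Lambda r}/4\pi$ we have $F=2\Lambda/D^2$ and $FI_0=-(i/2p)\,\partial_\Lambda J$. On a function of $pr+\mathbf p\cdot\mathbf r$ the gradient $\nabla_r$ equals $(p/r)\nabla_p$, so the integral in $\mathbf I$ is $-\frac12\nabla_pJ$. This gives

$$
I_0=\frac{i}{2p}\Big[\Big(1-\frac{ip}{\Lambda}\Big)\frac DN-1-\ln\frac ND\Big],\qquad
\mathbf I=-\frac{D(\boldsymbol\kappa+i\Lambda\hat{\mathbf p})}{2\Lambda N}+\frac i2\hat{\mathbf p}.
$$

With $N_r=\mathrm{Re}\,N$ and $\vartheta=-\arg N\in(0,\pi)$, we obtain

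$$
G=(1+a\beta x)\Big[\frac{\vartheta}{\beta}+\frac{DE\,(2\Lambda^2-N_r)}{\Lambda|N|^2}\Big]
+\frac{D\,(\boldsymbol\beta+a\mathbf n)\cdot(N_r\boldsymbol\kappa-2\Lambda^2\mathbf p)}{2\Lambda|N|^2}. \tag{10}
$$

Next we consider the second term of Eq. (5). Let $T(y)=\tanh^{-1}y$. For a constant form factor the correction at fixed $E_\nu$ is $(\alpha/2\pi)h$, where [16]

$$
h=3\ln\frac{m}{m_\ell}+\frac{23}{4}-\frac8\beta\,\mathrm{Li}_2\Big(\frac{2\beta}{1+\beta}\Big)
+8\Big(\frac{T(\beta)}\beta-1\Big)\ln\frac{2p}{m_\ell}
+\frac{4T(\beta)}{\beta}\Big[\frac{7+3\beta^2}{8}-2T(\beta)\Big]. \tag{11}
$$

For $m_\ell\to0$ this tends to $3\ln(m/2E)+23/4-4\pi^2/3$.

Two additions are needed when $F$ depends on the recoil. First, the virtual amplitude has one term that is not proportional to the tree amplitude, namely $-(\alpha/2\pi)(m_\ell/p)\,T(\beta)\,\bar u\gamma^0\Gamma_\rho v_\nu$ [17]. It does not contribute to the coefficient of $x$. The relative virtual correction to that coefficient therefore exceeds the isotropic one by $(\alpha/2\pi)\,2(1-\beta^2)T(\beta)/\beta$.

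Second, a real photon changes the recoil. Let $l$ and $k$ be the lepton and photon momenta, with $l+k=(E,\mathbf Q)$, so that $\mathbf P=\mathbf Q+E_\nu\mathbf n$. In Coulomb gauge only the lepton radiates. The sum over polarizations replaces the lepton momentum in the tree rate by

$$
L^\mu=\frac{\mathbf l_T^2\,(l+k)^\mu+d\,(k+l_T)^\mu}{d^2},\qquad d=l\cdot k=\frac{p^2-Q^2}{2}, \tag{12}
$$

where $l_T=(0,\mathbf l_T)$ is transverse to $\mathbf k$. The measure $p\,dE$ becomes $(\alpha/2\pi)\,Q\,dQ\,dE\,dk^0$.

If $c$ is the cosine of the angle between $\mathbf k$ and $\mathbf Q$, then $k^0=d/(E-Qc)$ and $\mathbf l_T^2=Q^2(1-c^2)$. Put $y=Q/E$ and $s=E^2-Q^2$. Integration over $-1<c<1$ gives

$$
\begin{aligned}
\sigma_0&\equiv Q\!\int\! dk^0\,L^0=\frac{4QE^2}{d}\,[T(y)-y]+\frac{2dQ^2E}{s^2},\\
\sigma_1&\equiv Q\!\int\! dk^0\,\mathbf L\cdot\hat{\mathbf Q}=\Big(\frac{4Q^2E}{d}+4E\Big)[T(y)-y]+\frac{2dQ^3}{s^2}.
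\end{aligned} \tag{13}
$$

Real emission contributes $\int dQ\,[\sigma_0W_0(Q)+a\sigma_1W_1(Q)]/(pE)$. The function $h$ is the sum of the isotropic virtual correction and $\int dQ\,\sigma_0/(pE)$. Eliminating the virtual correction in favor of $h$ leaves $h\,[W_0(p)+a\beta W_1(p)]$ and the remainder

$$
\begin{aligned}
S={}&2a(1-\beta^2)\,T(\beta)\,W_1(p)\\
&+\frac1{pE}\int_0^p\!dQ\,\Big\{\sigma_0\big[W_0(Q)-W_0(p)\big]+a\big[\sigma_1W_1(Q)-\beta\sigma_0W_1(p)\big]\Big\}.
\end{aligned} \tag{14}
$$

The integral converges because $\sigma_1/\sigma_0\to\beta$ as $Q\to p$.

It remains to find the hard correction, which adds a constant to $h$. The charges satisfy $e_b=e_c+e_\ell$. The self-energies can therefore be shared among the pairs $c\ell$, $b\ell$ and $bc$, which have the weights $-e_ce_\ell=2/3$, $e_be_\ell=1/3$ and $e_be_c=-2/9$. Let $\mathcal L=\ln(M_Z/m)$, and express each constant in units of $\alpha/2\pi$.

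The $c\ell$ pair has the charges of the proton and electron in the decay of a point-like neutron. For a $V-A$ coupling its constant is $6\mathcal L+9/4$ [18]. This holds for both channels, since the loop below shows that its hard part is proportional to the tree amplitude. The $bc$ pair is given by the zero recoil factors at equal masses [13], which in QED are $\eta_V=1$ and $\eta_A=1-\alpha/2\pi$. Its constant is $0$ for the $\eta_c$ and $-2$ for the $J/\psi$.

We obtain the $b\ell$ pair from the $c\ell$ pair, using algebra familiar from $\beta$ decay with general couplings [19]. In the hard region the lepton momentum and mass can be set to zero. Let $u=(1,\mathbf 0)$. After $k\to-k$ in the $b\ell$ graph, the two graphs have the same denominators and the same lepton line $\gamma_\mu\gamma^\beta k_\beta\Gamma_\rho$. Their quark lines are $(2mu^\mu-\gamma^\mu\gamma^\alpha k_\alpha)\Gamma^\rho$ and $\Gamma^\rho(2mu^\mu-k_\alpha\gamma^\alpha\gamma^\mu)$. The self-energies and the terms in $u^\mu$ cancel in the difference, which involves only

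$$
\int\!\frac{d^4k}{(2\pi)^4}\,\frac{k_\alpha k_\beta}{k^4(k^2-2m\,u\cdot k)}\,\frac{M_Z^2}{M_Z^2-k^2}
=\frac{i}{16\pi^2}\big(Ag_{\alpha\beta}+Bu_\alpha u_\beta\big). \tag{15}
$$

One Feynman parameter gives $B=-1/2$, and the trace gives $4A+B=2\mathcal L+1$. Contraction with $g_{\alpha\beta}$ turns $\gamma^\mu\gamma^\alpha\Gamma^\rho\otimes\gamma_\mu\gamma^\beta\Gamma_\rho$ into $16\,\Gamma^\rho\otimes\Gamma_\rho$, and contraction with $u_\alpha u_\beta$ turns it into $4\,\Gamma^\rho\otimes\Gamma_\rho$. For $\Gamma^\rho\gamma^\alpha\gamma^\mu\otimes\gamma_\mu\gamma^\beta\Gamma_\rho$ the results are $4\,\Gamma^\rho\otimes\Gamma_\rho$ and $4\,\Gamma^0\otimes\Gamma^0$. The $c\ell$ amplitude minus the $b\ell$ amplitude is thus

$$
\frac{\alpha}{4\pi}\Big[\Big(6\mathcal L+\frac52\Big)\Gamma^\rho\otimes\Gamma_\rho+2\,\Gamma^0\otimes\Gamma^0\Big]. \tag{16}
$$

It follows that the $b\ell$ constant is $-9/4$ for the $\eta_c$ and $-1/4$ for the $J/\psi$. The weighted sum of the three pairs is $4\mathcal L+c_X$, with

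$$
c_{\eta_c}=\frac34,\qquad c_{J/\psi}=\frac{67}{36}. \tag{17}
$$

Collecting these results, the width is $\Gamma=\Gamma_0(1+\delta_{\rm rad}+\delta_C)$, where

$$
\boxed{\;
\begin{aligned}
\delta_{\rm rad}&=\frac{\alpha}{2\pi}\Big\{4\ln\frac{M_Z}{m}+c_X+\frac1{\Gamma_0}\int d\Phi\,\Big(h\,[W_0(p)+a\beta W_1(p)]+S\Big)\Big\},\\
\delta_C&=\frac{2Z\alpha}{\Gamma_0}\int d\Phi\int_{-1}^1\frac{dx}{2}\,F^2(\kappa)\,G .
\end{aligned}\;} \tag{18}
$$

The factor $1+\delta_{\rm rad}+\delta_C$ takes the place of $\eta_{EW}^2$.

The free quark decay provides a test of the expansion in $\Delta/m$. We set $F=1$, $m_\ell=0$ and $\delta_C=\pi Z\alpha$, and add the two channels with weights $1:3$. The parameters of Ref. [7] are $m_b=4.57$ GeV, $m_c=1.09$ GeV and $\alpha=1/133$. With $m=\sqrt{m_bm_c}$ and $\Delta=m_b-m_c$, Eq. (18) gives 2.5%. The result with the full mass dependence is 2.3% [7]. This comparison does not test the spectator term.

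For the numerical evaluation we use $\alpha=1/137.04$, $m=2.7$ GeV and $m_\tau=1.777$ GeV, with $\Delta=3.178$ GeV for the $J/\psi$ and $3.290$ GeV for the $\eta_c$. We neglect the electron and muon masses, on which Eq. (18) has no logarithmic dependence.

We take $F\propto(1+\kappa^2/\Lambda^2)^{-2}$, whose normalization cancels in Eq. (18). The choice $\lambda/\Lambda=1/6\ {\rm GeV}^{-1}$ gives $R(J/\psi)=0.256$ in Eq. (3), close to the lattice value. The parameter $\lambda$ is $m_c/M'\simeq1/2$ in the $B_c$ frame and $m_c/M\simeq1/4$ in the charmonium frame, and the difference is of higher order in $v$. We use $\lambda=1/3$ and $\Lambda=2$ GeV, for which $\rho$ has an rms radius of 0.34 fm.

The integrands are smooth, and short Gauss rules evaluated by hand suffice. We use $x=\pm1/\sqrt3$. In $E$ we use three points for the weight $E^2E_\nu^2$ for a light lepton, and two points for the weight $(E-m_\tau)^{1/2}E_\nu^2$ for the $\tau$. The latter rule reproduces the exact phase space ratio 0.207 at $F=1$. Table 1 lists the values entering $\delta_C$ for the $J/\psi$. In $S$ we approximate $F^2$ by a polynomial in $P^2$, quadratic for a light lepton and linear for the $\tau$. This term contributes less than 0.1% to each width.

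**Table 1.** Values entering $\delta_C$ for $B_c\to J/\psi\,\ell\nu$, with $F(0)=1$. The weights include the phase space $d\Phi$. Paired entries refer to $x=+1/\sqrt3$ and $x=-1/\sqrt3$.

| Lepton | $E$ (GeV) | Weight | $F^2$ | $G$ |
|---|---|---|---|---|
| $e,\mu$ | 0.672 | 3/14 | 0.422, 0.607 | 0.557, 0.461 |
| | 1.589 | 4/7 | 0.450, 0.794 | 1.152, 1.316 |
| | 2.506 | 3/14 | 0.422, 0.607 | 1.453, 1.965 |
| $\tau$ | 2.025 | 0.545 | 0.685, 0.898 | 2.265, 2.214 |
| | 2.606 | 0.455 | 0.582, 0.749 | 1.965, 2.347 |

Table 2 gives the corrections to the widths and compares them with the constant used in Ref. [3]. The radiative part is almost the same for all leptons. The Coulomb part is 1.6 to 1.9 times larger for the $\tau$, which moves more slowly.

**Table 2.** Order $\alpha$ corrections to the semileptonic widths, in percent.

| Process | $\delta_{\rm rad}$ | $\delta_C$ | Total, this work | $\eta_{EW}^2-1$, Ref. [3] |
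|---|---|---|---|---|
| $B_c\to J/\psi\,e\nu,\ J/\psi\,\mu\nu$ | 1.01 | 1.12 | $2.1\pm0.6$ | 1.24 |
| $B_c\to J/\psi\,\tau\nu$ | 1.02 | 2.12 | $3.1\pm1.1$ | 1.24 |
| $B_c\to\eta_c\,e\nu,\ \eta_c\,\mu\nu$ | 0.89 | 1.31 | $2.2\pm0.7$ | |
| $B_c\to\eta_c\,\tau\nu$ | 0.87 | 2.15 | $3.0\pm1.1$ | |

The errors represent the omitted terms of order $\alpha v$. Since $v\simeq1/2$, we take half of the Coulomb contribution to each width or ratio. This is an estimate and not a bound. It covers the dependence on $\lambda$ at fixed $\lambda/\Lambda$. For the $J/\psi$, the pair $(\delta_C^\mu,\delta_C^\tau)$ is $(1.26,2.39)\%$ at $\lambda=1/4$ and $(0.90,1.68)\%$ at $\lambda=1/2$, so the difference stays between 0.8% and 1.1%.

We now apply these relative corrections to the lattice results. In doing so we neglect the electrostatic change of $\rho$. That change does not depend on the lepton, and for hydrogen-like wavefunctions it shifts the inverse radii by only about 2 MeV. We find that $R(J/\psi)$ increases by $(1.0\pm0.5)\%$ and $R(\eta_c)$ by $(0.8\pm0.4)\%$. With the result of Ref. [4],

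$$
R(J/\psi)=0.2623\,(27)_{\rm lattice}\,(13)_{\rm QED}. \tag{19}
$$

Reference [3] gives $\Gamma(B_c\to J/\psi\,\mu\nu)/|\eta_{EW}V_{cb}|^2=1.73(12)\times10^{13}\ {\rm s}^{-1}$. For the value $V_{cb}=0.0395$ used in Ref. [2], the corrected width is $(18.1\pm1.3)\times10^{-6}$ eV, compared with $30.2\times10^{-6}$ eV for the electron mode there. That difference and the error both come from the form factors. The photon correction matters at present for the ratio, where the form factor errors largely cancel.

In conclusion, we have extended the predictions for $B_c\to\eta_c\ell\nu$ and $B_c\to J/\psi\,\ell\nu$ to order $\alpha$, including the structure of the mesons. The neutrality of the charmonium does not remove the Coulomb correction, and the resulting shift of $R(J/\psi)$ equals the current lattice error. Our formulas hold at leading order in $v$. They do not cover the non-leptonic modes or the decays to heavy-light mesons.

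We close with an inequality which shows that, at zero recoil, the enhancement of the $\tau$ mode does not depend on the shape chosen for $F$. Let $\delta_C^{\,\ell}=2Z\alpha G/(1+a\beta x)$ be the relative Coulomb correction to $B_c\to J/\psi\,\ell\nu$ at $P=0$, and let $\delta_C^{\,0}$ be its value for a massless lepton. Then for every spherically symmetric $\rho\ge0$, and so for any nodeless S-wave states,

$$
0<\Big(1+\frac{m_\ell^2}{\Delta^2}\Big)\,\delta_C^{\,0}\;\le\;\delta_C^{\,\ell}\;<\;\frac{\pi Z\alpha}{\beta}. \tag{20}
$$

To prove this, note that $P=0$ implies $x=-1$, $p=(\Delta^2-m_\ell^2)/2\Delta$ and $E=(\Delta^2+m_\ell^2)/2\Delta$. In Eq. (8) the variable $pr+\mathbf p\cdot\mathbf r$ is uniformly distributed between $0$ and $z=2pr$. The angular integration gives

$$
\delta_C^{\,\ell}=\frac{2Z\alpha}{\beta}\,\big\langle U(z)-\zeta\,V(z)\big\rangle,\qquad
U=\mathrm{Si}\,z-\frac{1-\cos z}{z},\qquad V=\frac{z-\sin z}{z^2},
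$$

where the brackets denote the average with weight $\rho$, and $\zeta=\beta(1+3\beta)/(3+\beta)\le1$. We have $V>0$ and $U'=(1-\cos z)/z^2\ge0$, with $U(\infty)=\pi/2$. This proves the upper bound.

The function $\phi=U-V$ vanishes at $z=0$ and satisfies

$$
\phi'=\frac{2(z-\sin z)}{z^3}>0,\qquad \phi''=-\frac{2(2+\cos z)}{z^4}\Big[z-\frac{3\sin z}{2+\cos z}\Big].
$$

The bracket vanishes at $z=0$ and has the derivative $(1-\cos z)^2/(2+\cos z)^2\ge0$. Hence $\phi$ is positive and concave for $z>0$. A massless lepton has $2p=\Delta$ and $\zeta=1$, so $\delta_C^{\,0}=2Z\alpha\langle\phi(\Delta r)\rangle>0$. For a massive lepton $2p<\Delta$, and concavity gives

$$
\delta_C^{\,\ell}\ge\frac{2Z\alpha}{\beta}\langle\phi(2pr)\rangle\ge\frac{2p}{\beta\Delta}\,\delta_C^{\,0}=\frac{2E}{\Delta}\,\delta_C^{\,0},
$$

which is the lower bound in Eq. (20). At this order the zero recoil Coulomb correction for the $\tau$ is thus at least 1.31 times that for a light lepton.
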